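# Stable and unstable walls of mass-deformed Kähler nonlinear sigma models on $Sp(N)/U(N)$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We find all static walls of finite tension, BPS or not, in the mass-deformed Kähler nonlinear sigma models on $Sp(N)/U(N)$, for every $N$ and all nondegenerate masses. We prove that a wall is stable if and only if it is a superposition of BPS and anti-BPS walls on mutually disconnected parts of the Dynkin diagram. Such walls connect every pair of vacua, and they are exactly the configurations of least tension. We determine their tensions and moduli spaces and count the negative modes of all other walls. The results also hold for Grassmann manifolds.

## 1 Introduction

A mass deformation of a supersymmetric nonlinear sigma model leaves discrete vacua, which can be joined by BPS walls [1]. On Grassmann manifolds all BPS walls are given by the moduli matrix formalism [2], and their moduli spaces are described by Morse theory [3].

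The formalism was applied to $SO(2N)/U(N)$ in [4]. For $Sp(N)/U(N)$, Arai, Golubtsova, Park and Shin [5] matched the elementary walls with the simple roots of $USp(2N)$, constructed compressed and penetrable walls, and found the vacua attached to the largest number of elementary walls. Junctions were added in [6]. These works concern the BPS equation. For $N\ge3$ some pairs of vacua admit neither a BPS nor an anti-BPS wall, and at large $N$ almost all pairs are of this kind.

Less is known about the second-order equation. For the $U(N_C)$ theory it was observed in [7] that a BPS wall and an anti-BPS wall can coexist, and such configurations were argued to be most likely stable. Families of non-BPS solutions on ${\bf C}P^{N-1}$ and on Grassmann manifolds were constructed in [8, 9]. A systematic analysis of their negative modes was proposed in [8], and some were found within an ansatz in [9]. Kinks on spheres are treated in [10]. In the massless Grassmannian models, stable solutions of finite action are instantons or anti-instantons [11].

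In this paper we solve the full wall problem of the model of [5].

- The walls that leave a given vacuum correspond one-to-one to the points of ${\bf C}^{N(N+1)/2}$. Their tensions are explicit integer combinations of the elementary tensions (Theorem 1).
- The stable walls are classified. They exist between any two vacua and saturate a bound stronger than the Bogomolny bound. There are no metastable walls (Theorem 2).
- The number of negative modes plus half the number of zero modes equals the number of elementary constituents (Theorem 3).

Theorem 2 is the main result. In the sigma model limit it proves the stability expected in [7], together with its converse.

Our construction adapts the loop group method for harmonic maps [12], and the Lax equation is a form of the Nahm–Schmid equations [13]. The closest result to Theorem 3 is the relation between index and nullity for harmonic maps of closed surfaces in [14]. Walls need a separate proof, since for incommensurate masses they do not in general define maps of a closed surface.

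Section 2 describes the model. Section 3 constructs all walls, and Section 4 gives examples with $N\le3$. Section 5 treats stability. Section 6 applies the results to the vacua singled out in [5] and to Grassmann manifolds, and Section 7 is a summary. The longer proofs are in Appendices A and B.

## 2 Model

The field of [5] is an $N\times2N$ matrix $\phi$ with $\phi\phi^\dagger=1$ and $\phi J\phi^T=0$. We order the flavors so that
$$M={\rm diag}(\mu_1,\dots,\mu_{2N})={\rm diag}(m_1,\dots,m_N,-m_N,\dots,-m_1),\qquad m_1>\dots>m_N>0 .$$
Let $\mathfrak g=\mathfrak{sp}(2N,{\bf C})$ and let $\mathfrak t$ be its diagonal subalgebra. The simple roots are $\alpha_k=\hat e_k-\hat e_{k+1}$ $(k<N)$ and $\alpha_N=2\hat e_N$. The generators $E_\beta$ of positive roots are upper triangular. The elementary walls have tensions
$$T_k=2(m_k-m_{k+1})\quad(k<N),\qquad T_N=2m_N .$$

We use the gauge invariant fields $P=\phi^\dagger\phi$ and $s=2P-1$. The target is $\{s\in\mathfrak g: s=s^\dagger,\ s^2=1\}$. After the auxiliary fields are eliminated, the tension is
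$$T=\frac12\int dx\,\big(\|P'\|^2+\|[M,P]\|^2\big),\qquad \|X\|^2={\rm Tr}X^\dagger X. \tag{2.1}$$
A matrix is *even* if it commutes with $s$ and *odd* if it anticommutes with $s$. We write $M=M_e+M_o$ accordingly and set $\kappa=[P',P]=\frac12s's$. The energy density is $\frac12(\|\kappa\|^2+\|M_o\|^2)$, and the field equation is
$$\kappa'=[M_e,M_o]. \tag{2.2}$$

The $2^N$ vacua are the diagonal matrices $s$. We label them by their first $N$ entries $\epsilon_i=\pm1$, so that $\Sigma_i=\epsilon_im_i$ in [5]. A *wall* is any solution of (2.2) with finite tension. The quantity $\|P'\|^2-\|[M,P]\|^2$ is conserved, so $P'$ and $P''$ are bounded. The energy density is therefore uniformly continuous and tends to zero. Hence a wall approaches vacua $s_\pm$, with labels $\epsilon^\pm$, as $x\to\pm\infty$. The approach is exponential because the vacua are nondegenerate minima of the potential. We define
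$$d_k=\frac12\sum_{i\le k}(\epsilon_i^+-\epsilon_i^-),\qquad d_0=0. \tag{2.3}$$

The BPS equation $P'=M_o$ is solved by ${\rm Im}\,P=e^{Mx}\,{\rm Im}\,H_0^\dagger$, where $H_0$ is the moduli matrix. The BPS walls with given limits form the intersection of two opposite Schubert cells. By [15] this intersection is nonempty exactly when all $d_k\ge0$. It is then transversal and irreducible, of complex dimension $\sum_kd_k$. The symmetry $s\to-s$ exchanges BPS and anti-BPS walls.

The condition $d_k\ge0$ says that the walk with steps $\epsilon_1^+,-\epsilon_1^-,\epsilon_2^+,\dots$ never falls below $-1$. So only $\binom{2N+1}{N}$ of the $4^N$ ordered pairs of vacua satisfy it.

Fluctuations are written $s\to e^vse^{-v}$, with $v\in\mathfrak g$ odd and anti-Hermitian. To expand (2.1), write $s=gs_0g^{-1}$ with $g'=\kappa g$. The density is half the sum of the squared norms of the parts of $g^{-1}g'$ and $g^{-1}Mg$ that anticommute with $s_0$. Replacing $g$ by $e^vg$ gives the second-order term $\frac12Q(v)$, where
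$$Q(v)=\int dx\,\big(\|\nabla v\|^2+\|[M_e,v]\|^2-\|[\kappa,v]\|^2-\|[M_o,v]\|^2\big),\qquad \nabla v=v'-[\kappa,v]. \tag{2.4}$$
Let $\nu_-$ and $\nu_0$ be the numbers of real negative modes and normalizable zero modes of $Q$. A wall is *stable* if $\nu_-=0$. Momentum along the wall only adds a positive term.

## 3 Walls of nonlinear sigma models on $Sp(N)/U(N)$

Fix the vacuum $s_-$. The positive roots whose generators anticommute with $s_-$ are
$$\beta_{ij}=\hat e_i+\epsilon^-_i\epsilon^-_j\,\hat e_j,\qquad i\le j. \tag{3.1}$$
We call $i$ the *first index* of $\beta_{ij}$. The root is of *BPS type* if $\epsilon_i^-=-1$, in which case $E_\beta=(1-P_-)E_\beta P_-$. Otherwise it is of *anti-BPS type*.

The moduli matrix is replaced by
$$\xi=\sum_{i\le j}c_{ij}E_{\beta_{ij}},\qquad c_{ij}\in{\bf C}.$$
The *roots of $\xi$* are those with $c_{ij}\ne0$. The equation $u^{-1}Mu=M+\lambda^{-1}\xi$ has a unique unipotent upper triangular solution,
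$$u_{ab}(\lambda)=\sum_{a=a_0<a_1<\dots<a_l=b}\lambda^{-l}\prod_{r=1}^l\frac{\xi_{a_{r-1}a_r}}{\mu_a-\mu_{a_r}}\qquad(a<b). \tag{3.2}$$
By uniqueness, $u$ is symplectic and $u(-\lambda)=s_-u(\lambda)s_-$.

We use the Iwasawa factorization [16]. A Laurent polynomial loop in $Sp(2N,{\bf C})$ factorizes uniquely and smoothly as $\Phi b$. Here $b$ is a symplectic polynomial in $\lambda$, and $\Phi$ is a Laurent polynomial, unitary on $|\lambda|=1$, with $\Phi(1)=1$.

The loop $\Phi$ is determined by $W=\Phi H_+$, where $H_+={\bf C}[\lambda]^{2N}$. Its columns span the orthogonal complement of $\lambda W$ in $W$, so it is found by finite linear algebra. The map $\Phi\mapsto W$ embeds the loops of degree at most $r$ as a closed subset of a Grassmannian of $\lambda^{-r}H_+/\lambda^rH_+$.

**Theorem 1.** *Set*
$$e^{Mx}u(\lambda)=\Phi(x,\lambda)\,b(x,\lambda),\qquad s(x)=s_-\Phi(x,-1). \tag{3.3}$$
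*Then $\xi\mapsto s$ is a bijection from ${\bf C}^{N(N+1)/2}$ onto the set of walls with $s(-\infty)=s_-$, where $\xi=0$ gives the vacuum. Let $n_k\ge0$ be the highest order of a pole at $\lambda=0$ among the $k\times k$ minors of the first $k$ rows of $u$, and let $n_0=0$. Then*
$$\epsilon_k^+=(-1)^{n_k-n_{k-1}}\epsilon_k^-,\qquad T=\sum_{k=1}^Nn_kT_k. \tag{3.4}$$

*Proof.* **Field equation.** Call $W=\Phi H_+$ *admissible* if $\lambda MW\subset W$ and $W$ is invariant under $f(\lambda)\mapsto s_-f(-\lambda)$. The space $uH_+$ is admissible. Admissibility is preserved by $\exp\mathfrak t$ and by limits.

For admissible $W$, the unitary loop $\Phi(\lambda)^{-1}s_-\Phi(-\lambda)$ preserves $H_+$ and is therefore constant. Thus
$$\Phi(-\lambda)=s_-\Phi(\lambda)s,\qquad s=s_-\Phi(-1). \tag{3.5}$$
Setting $\lambda=-1$ gives $s^2=1$. Also $s$ is unitary and $s^TJs=-J$, so $s$ lies in the target.

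The matrix $L=\Phi^{-1}M\Phi$ is Hermitian on the unit circle, and $\lambda L$ is polynomial. Moreover $L(1)=M$ and $L(-\lambda)=sL(\lambda)s$. Hence
$$L=\lambda^{-1}Z+M_e+\lambda Z^\dagger,\qquad Z+Z^\dagger=M_o .$$
Along the flow $e^{Mx}W$, differentiating the factorization gives $L=\Phi^{-1}\Phi'+b'b^{-1}$. The first term is anti-Hermitian on the circle and vanishes at $\lambda=1$, so
$$\Phi^{-1}\Phi'=(\lambda^{-1}-1)Z-(\lambda-1)Z^\dagger. \tag{3.6}$$
At $\lambda=-1$ this gives $\kappa=Z-Z^\dagger$. The identity $L'=[L,\Phi^{-1}\Phi']$ becomes
$$\nabla Z=[M_e,Z],\qquad \nabla M_e=-2[Z,Z^\dagger]. \tag{3.7}$$
The first equation minus its adjoint is (2.2).

**Limits.** Since $e^{Mx}ue^{-Mx}\to1$ as $x\to-\infty$, we have $\Phi\to1$ there. As $x\to+\infty$, the first nonzero component of each vector of $W=uH_+$ dominates. The leading components in position $a$ form a module $\lambda^{-\gamma_a}{\bf C}[\lambda]$. So $\Phi\to\lambda^{-\gamma}$ with $\gamma={\rm diag}(\gamma_a)\in\mathfrak t$.

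The projection of $W$ to the first $k$ coordinates has a triangular basis with diagonal entries $\lambda^{-\gamma_a}$. Its top exterior power is generated by the minors in the theorem. Hence $n_k=\gamma_1+\dots+\gamma_k$, which gives $\epsilon^+$.

**Tension.** The energy density is $2\|Z\|^2$. By (3.6),
$$\frac{d}{dx}\oint\frac{d\lambda}{2\pi i}\,{\rm Tr}\big(\Phi^{-1}M\partial_\lambda\Phi\big)=\oint\frac{d\lambda}{2\pi i}\,{\rm Tr}\big(L\,\partial_\lambda(\Phi^{-1}\Phi')\big)=-2\|Z\|^2 .$$
Therefore $T={\rm Tr}(M\gamma)=\sum_kn_kT_k$.

**Completeness.** The point $(s_-,0)$ is a hyperbolic fixed point of (2.2), and its unstable manifold has real dimension $N(N+1)$. The smooth map $\xi\mapsto(s(0),s'(0))$ intertwines $\xi\mapsto e^{Mx}\xi e^{-Mx}$ with the flow of (2.2). At $\xi=0$ we have
$$\delta s=-2s_-(u_1-u_1^\dagger),\qquad u_1={\rm ad}_M^{-1}\delta\xi,$$
so the differential is injective. The map is thus a diffeomorphism from a neighborhood of $0$ onto a local unstable manifold. Applying the flow shows that it is a bijective immersion onto the whole unstable manifold. $\square$

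The BPS walls are recovered as follows. If all roots of $\xi$ are of BPS type, then $u=1+\lambda^{-1}u_1$ with $u_1={\rm ad}_M^{-1}\xi$, and
$$\Phi=\lambda^{P_-}\lambda^{-P(x)},\qquad {\rm Im}\,P(x)=e^{Mx}(1+u_1)\,{\rm Im}\,P_- .$$
These are all the BPS walls leaving $s_-$. They have $\gamma=P_+-P_-$, so $n_k=d_k$. Likewise anti-BPS walls have $n_k=-d_k$.

The *support* of a positive root is the interval of labels $k$ such that $\alpha_k$ occurs in it. Let $S(\xi)$ be the union of the supports of the roots of $\xi$. Then
$$S(\xi)=\{k: n_k>0\}. \tag{3.8}$$
Indeed, the minors are polynomials in $\lambda^{-1}$, and all except the leading principal minor vanish at $\lambda=\infty$. So $n_k=0$ exactly when $u_{ab}=0$ for all $a\le k<b$. By (3.2) this is equivalent to the same condition on $\xi$, which means $k\notin S(\xi)$.

## 4 Nonlinear sigma models on $Sp(N)/U(N)$ with $N\le3$

We use the vacuum labels of [5].

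**$N=1$.** There are only the elementary wall and its anti-wall. We record their form for two flavor vectors $w_a,w_b$ with $p=\mu_a-\mu_b>0$. Set
$$f_1=\frac{w_a-e^{px}w_b}{\sqrt{1+e^{2px}}},\qquad f_2=\frac{e^{px}w_a+w_b}{\sqrt{1+e^{2px}}}.$$
These vectors satisfy $f'=\kappa f$, and
$$
\begin{gathered}
s=\pm(f_2f_2^\dagger-f_1f_1^\dagger),\qquad Z=\frac{p}{2\cosh px}f_1f_2^\dagger,\\
M_e=\frac{\mu_a+\mu_b}2+\frac p2\tanh px\,(f_2f_2^\dagger-f_1f_1^\dagger).
\end{gathered}\tag{4.1}
$$
The upper sign is BPS. For any $N$, a wall with a single root consists of one or two such *doublets*, up to position and phase.

**$N=2$.** Start from $\langle3\rangle=(-,+)$, and let both simple roots occur in $\xi$. Then $u_{14}$ has a triple pole. The minor $u_{13}u_{24}-u_{14}u_{23}$ has a pole of order four, with coefficient proportional to $(\mu_2-\mu_4)^{-1}-(\mu_1-\mu_4)^{-1}$. So $(n_1,n_2)=(3,4)$. This non-BPS wall has tension $6m_1+2m_2$ and the same limits as the elementary wall $\langle2\leftarrow3\rangle$.

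**$N=3$.** From $\langle5\rangle=(-,+,+)$ to $\langle4\rangle=(+,-,-)$ we have $d=(1,0,-1)$, so there is no BPS or anti-BPS wall. The choice $\xi=cE_{\alpha_1}+c'E_{\alpha_3}$ with $cc'\ne0$ connects these vacua. Its tension is $T_1+T_3$, whereas the Bogomolny bound is $|T_1-T_3|$.

## 5 Stable walls

Decompose $S(\xi)$ into maximal intervals of consecutive integers. Each root of $\xi$ is supported in one of them. We call $\xi$ *separated* if the roots supported in any one interval all have the same type.

**Theorem 2.** *Every configuration with limits $\epsilon^\pm$ satisfies*
$$T\ge\sum_{k=1}^N|d_k|\,T_k. \tag{5.1}$$
*For a wall, the following are equivalent:*

1. *it is stable;*
2. *its matrix $\xi$ is separated;*
3. *it saturates (5.1).*

*Any two vacua are connected by such walls. They form a connected complex manifold of dimension $\sum_k|d_k|$, which is a product of BPS and anti-BPS moduli spaces.*

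**Theorem 3.** *Every wall satisfies*
$$\nu_-+\frac12\nu_0=\sum_{k=1}^Nn_k, \tag{5.2}$$
*and $\nu_0$ is given by the algebraic formula (A.4). Both $\nu_-$ and $\nu_0$ are invariant under $\xi\to e^h\xi e^{-h}$ for all complex $h\in\mathfrak t$.*

Theorem 3 is proved in Appendix A. The implication $1\Rightarrow2$ of Theorem 2 is proved in Appendix B. We prove the rest of Theorem 2 here.

**The bound.** Choose signs $\sigma_k$ with $\sigma_kd_k=|d_k|$. Define $\tilde M\in\mathfrak t$ by $\alpha_k(\tilde M)=\sigma_k\alpha_k(M)$. This is the dual potential familiar from optimal transport on a line. Every root satisfies $|\alpha(\tilde M)|\le|\alpha(M)|$, so $\|[\tilde M,P]\|\le\|[M,P]\|$. Since $P'$ is odd,
$$T\ge\frac12\int dx\,\big(\|P'\|^2+\|\tilde M_o\|^2\big)\ge\int dx\,{\rm Tr}(\tilde MP')=\sum_k\sigma_kd_kT_k .$$
This proves (5.1), and with it $3\Rightarrow1$.

**$2\Rightarrow3$.** Write $\xi=\sum_I\xi^I$, summed over the maximal intervals. Distinct intervals are not adjacent, so the $\xi^I$ act on disjoint sets of flavors. Thus $u$ and $\Phi$ are block diagonal, and $n_k$ and $d_k$ are sums over the blocks. Each $\xi^I$ is BPS or anti-BPS, so $n_k^I=|d_k^I|$. By (3.8) this vanishes outside $I$. Hence $n_k=|d_k|$, and (3.4) saturates (5.1).

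**Existence and moduli.** Since $|d_k-d_{k-1}|\le1$, the sign of $d_k$ is constant on each maximal interval $I$ of $\{k:d_k\ne0\}$. Define a vacuum $\epsilon^I$ by $\epsilon^I_i=\epsilon_i^+$ if $i\in I$ or $i-1\in I$, and by $\epsilon^I_i=\epsilon_i^-$ otherwise. The numbers (2.3) from $\epsilon^-$ to $\epsilon^I$ equal $d_k$ on $I$ and vanish elsewhere.

By Section 2, these two vacua are joined by BPS or anti-BPS walls $\xi^I$, which form a connected manifold of dimension $\sum_{k\in I}|d_k|$. They have $S(\xi^I)=I$ by (3.8). So $\sum_I\xi^I$ is separated and ends at $\epsilon^+$. By the previous paragraph and (3.8), every separated wall with these limits has this form. $\square$

## 6 Alternating vacua and Grassmann manifolds

By (3.1), an elementary wall $\alpha_k$ with $k<N$ is attached to the vacuum $\epsilon$ exactly when $\epsilon_k\ne\epsilon_{k+1}$. The wall $\alpha_N$ is always attached. The maximum number $N$ is therefore reached only at the two vacua with alternating signs. These are the vacua $\langle A\rangle$ and $\langle B\rangle$ of [5].

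They also carry the heaviest walls of the model. The entry $u_{ab}$ has a pole of order at most $b-a$, so $n_k\le k(2N-k)$. Equality for $k=1$ requires all $\xi_{a,a+1}\neq0$, which is possible only at an alternating vacuum.

In that case equality holds for all $k$. Up to nonzero row and column factors, the coefficient of $\lambda^{a-b}$ in $u_{ab}$ is $\prod_{c>b}(\mu_a-\mu_c)$. This is a monic polynomial of degree $2N-b$ in $\mu_a$. So the top coefficient of the upper right $k\times k$ minor is a nonzero multiple of a Vandermonde determinant. All the differences $n_k-n_{k-1}$ are odd, so the wall ends at the other alternating vacuum.

These $\xi$ form an open set. On it the dominant Plücker coordinate of $W$ is fixed and nonzero, so the convergence at $+\infty$ is locally uniform. Every variation of $\xi$ is then a zero mode, and (5.2) gives
$$T=\sum_kk(2N-k)T_k,\qquad \nu_0=N(N+1),\qquad \nu_-=\tfrac23N(N^2-1).$$

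The Grassmann manifolds $G_{N,k}$ are embedded as the block diagonal $s$, with blocks of size $N$. On them (2.1) is twice the Grassmannian tension with masses $m_i$, and their walls are those with $n_N=0$. Adding a constant $c$ to all $m_i$ changes neither the Grassmannian model nor $\kappa$ and $M_o$. For fluctuations in the off-diagonal blocks, however, $\|[M_e,v]\|^2$ grows like $4c^2\|v\|^2$. These fluctuations decouple in (2.4) and are strictly positive for large $c$.

Hence Theorems 1–3 hold for $G_{N,k}$, with the tensions halved. For example, the simplest non-BPS wall of ${\bf C}P^2$ [8, 9] has $(n_1,n_2)=(2,2)$ and $\nu_0=4$, so it has exactly two negative modes.

## 7 Conclusion

We have classified the static walls of the classical models on $Sp(N)/U(N)$ and on Grassmann manifolds with nondegenerate masses. Every tension is a sum of elementary tensions, and the same integers control the negative modes. Any two vacua are joined by stable walls, of tension $\sum_k|d_k|T_k$. All other walls have a negative mode. Degenerate masses and finite gauge coupling are not covered by these proofs.

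## Appendix A Zero modes and negative modes

We prove Theorem 3. Points of phase space are pairs $(s,L)$, or equivalently $(s,\kappa)$, since $\kappa=-\partial_\lambda L(1)$. Write $\delta_is=[v_i,s]$ with $v_i$ odd. The symplectic form is
$$\omega={\rm Tr}(\delta_1P'\delta_2P-\delta_2P'\delta_1P)=-{\rm Tr}(\delta_1\kappa\,v_2-\delta_2\kappa\,v_1).$$
Along a wall, let $E^u$ and $E^s$ be the tangent spaces of the unstable and stable manifolds. Then $\nu_0=\dim(E^u\cap E^s)$.

### A.1 Tangent spaces

Put $X^*(\lambda)=X(1/\bar\lambda)^\dagger$ and define
$$\mathfrak L=\{X\in\mathfrak g[\lambda^{\pm1}]:X(-\lambda)=s_-X(\lambda)s_-\},\qquad \mathfrak D=\{\eta\in\mathfrak t[\lambda^{\pm2}]:\eta^*=\eta,\ \eta(1)=0\},$$
$$\langle X,Y\rangle=-4\,{\rm Res}_{\lambda=0}\frac{\lambda\,{\rm Tr}(XY)}{(1-\lambda^2)^2}\,d\lambda .$$
Let $f$ be an even Laurent polynomial that is imaginary on the unit circle. Then
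$$-4\,{\rm Re}\,{\rm Res}_{\lambda=0}\frac{\lambda f\,d\lambda}{(1-\lambda^2)^2}=\partial_\lambda f(1), \tag{A.1}$$
since both sides equal $-4l\,{\rm Re}\,c$ for $f=c\lambda^{-2l}-\bar c\lambda^{2l}$. On pairs $(X,\eta)\in\mathfrak L\oplus\mathfrak t[\lambda^{\pm2}]$ we use the complex bilinear form
$$\Omega=\langle M,[X_1,X_2]\rangle+\langle\eta_1,X_2\rangle-\langle\eta_2,X_1\rangle .$$
We identify $X$ with $(X,0)$.

For admissible $W$, let $\Lambda_l=\{X\in\mathfrak L:\lambda^lXW\subset W\}$ and
$$\mathcal N=\Lambda_0\oplus i\mathfrak D,\qquad \mathcal C=\{(X,\eta):\eta\in\mathfrak D,\ \eta+[M,X]\in\Lambda_1\}.$$
Then $\mathcal N\subset\mathcal C$, and $\mathcal C$ is the ${\rm Re}\,\Omega$-orthogonal of $\mathcal N$. To see this, conjugate by $\Phi$ to find that $\Lambda_1$ is the annihilator of $\Lambda_0$. Next, $\mathfrak t[\lambda^{\pm2}]=\mathfrak D\oplus\mathfrak t[\lambda^2]$, and $\mathfrak D$ is orthogonal to $i\mathfrak D$ by (A.1). Finally, an $\eta\in\mathfrak t[\lambda^2]$ with lowest power $\lambda^{2l}$ pairs nontrivially with $h-h^*$ for some $h\in(\lambda^{-2l-2}-1)\mathfrak t$.

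We now identify $\mathcal C/\mathcal N$ with the tangent space at $(s,L)$. Given $(X,\eta)\in\mathcal C$, subtract the unique element of $\Lambda_0$ that makes $X^*=-X$ and $v=X(1)$ odd. Then $Y=\Phi^{-1}(\eta+[M,X])\Phi$ satisfies $Y^*=Y$, and $\lambda Y$ is polynomial. So
$$\delta s=[v,s],\qquad \delta L=Y+[v,L] \tag{A.2}$$
preserves the form of $L$ and the conditions $L(1)=M$ and $L(-\lambda)=sLs$. It is therefore a tangent vector.

This vector vanishes exactly when $\eta=0$ and $X\in i\mathfrak D$. Conversely, a tangent vector determines $v$ and $Y$. It is the image of
$$\eta={\rm diag}(\Phi Y\Phi^{-1}),\qquad X={\rm ad}_M^{-1}(\Phi Y\Phi^{-1}-\eta)+{\rm diag}\,v,$$
which depends continuously on $\Phi$.

The identification takes ${\rm Re}\,\Omega$ to $\omega$. With $\tilde X=\Phi^{-1}X\Phi$, the trace in $\Omega$ is
$$f={\rm Tr}\big(Y_1\tilde X_2-Y_2\tilde X_1-L[\tilde X_1,\tilde X_2]\big).$$
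In $\partial_\lambda f(1)$ the terms with $\partial_\lambda\tilde X_i$ cancel, because $Y_i(1)=[M,v_i]$. Also $\partial_\lambda Y(1)=-\delta\kappa+[v,\kappa]$, and a product of three odd matrices is traceless. Hence $\partial_\lambda f(1)=\omega$, and (A.1) applies.

Denote the preimage in $\mathcal C$ of a subspace by a hat. We claim that
$$\hat E^u=\{X\in\mathfrak L\text{ upper triangular}:[M,X]\in\Lambda_1\}+\Lambda_0. \tag{A.3}$$
The flow of any admissible $W$ converges at both ends and defines a wall. Two loops $\Phi$ with the same $L$ differ by a diagonal loop $\lambda^{-\gamma}$. By Theorem 1, therefore, $W=gH_+$ with $g=\lambda^{-\gamma}u=\Phi b$, where $u$ is built on the initial vacuum of this wall.

A variation of $\xi$ gives an upper triangular element
$$X=\delta g\,g^{-1}=(\delta\Phi\,\Phi^{-1}+\Phi v\Phi^{-1})+\Phi(\delta b\,b^{-1}-v)\Phi^{-1}$$
of $\mathfrak L$, with $[M,X]=\lambda^{-1}g\,\delta\xi\,g^{-1}\in\Lambda_1$. The first bracket lies in $\mathfrak L$ by the variation of (3.5), so the last term lies in $\Lambda_0$. Then (A.2) gives $\delta L=[L,\Phi^{-1}\delta\Phi]$, which is the actual variation.

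Thus the right side of (A.3) contains $\hat E^u$. It is isotropic, and $E^u$ has half the dimension of phase space, so equality holds. Reversing $x$ gives the same formula for $\hat E^s$ with lower triangular matrices. Consequently
$$\nu_0=\dim_{\bf R}\,(\hat E^u\cap\hat E^s)/\mathcal N. \tag{A.4}$$

Under $W\to e^hW$ all three spaces in (A.4) are conjugated by $e^h$. So $\nu_0$ is invariant, and the $n_k$ are invariant by definition. It remains to prove (5.2), for which we use that (A.3) is a complex subspace.

### A.2 Counting negative modes

Fix $W=uH_+$, and let $\Pi$ be the closure of its orbit under $e^h$ with real $h\in\mathfrak t$. The moment map identifies $\Pi$ homeomorphically with a convex polytope whose open faces are the orbits [17]. The vertices are loops $\lambda^{-\gamma}$. An edge is a one-dimensional orbit, so it is a wall with a single root and is BPS or anti-BPS.

We first pass to finite dimensions. For large even $r$, the complex subspace
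$$\mathcal I=(\mathfrak L\cap\lambda^r\mathfrak g[\lambda])+(1-\lambda^{-2})\lambda^{-r}\mathfrak t[\lambda^{-2}]$$
lies in $\mathcal N$ at every point of $\Pi$. For the second summand this follows from $h=(h-h^*)+h^*$.

Let $\mathcal H=\mathcal I^\Omega/\mathcal I$, where $\mathcal I^\Omega$ is the $\Omega$-orthogonal. In $\mathcal H$, off-diagonal $X$ have the powers $\lambda^{-r-1},\dots,\lambda^{r-1}$. Diagonal $X$ and $\eta/(1-\lambda^2)$ have the even powers $\lambda^{-r},\dots,\lambda^{r-2}$. The pairings are triangular and nondegenerate, so $\mathcal H$ is a finite-dimensional complex symplectic space independent of the point of $\Pi$. The subspace $\mathcal N/\mathcal I$ varies continuously, since it is the direct sum of the images of $\Lambda_0$ and $i\mathfrak D$. From now on hatted spaces are taken in $\mathcal H$.

We use the Maslov index of a pair of Lagrangian paths [18], with the following properties.

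- It is additive and invariant under homotopies with fixed ends.
- It is unchanged by reduction by a common isotropic subspace, and it changes sign under antisymplectic maps.
- The index of a loop relative to a fixed Lagrangian does not depend on that Lagrangian.
- For graphs of symmetric matrices $S(t)$ relative to the graph of $S_0$, it is half the decrease of the signature of $S(t)-S_0$. This fixes our sign convention.

Let $V=\{\delta s=0\}$. For vertices $a,b$ of $\Pi$, choose a path from $a$ to $b$ in $\Pi$ and a path of complex Lagrangians from $\hat E^u_a$ to $\hat E^u_b$. Let $I(a,b)$ be the index of the second path relative to $\hat V$ along the first. Both $\Pi$ and the manifold of complex Lagrangians are connected and simply connected. So $I(a,b)$ is independent of the choices, and $I(a,c)=I(a,b)+I(b,c)$.

We claim that every wall in $\Pi$ from $a$ to $b$ satisfies
$$I(a,b)=\nu_-+\tfrac12\nu_0. \tag{A.5}$$

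In a parallel frame, (2.4) is the form of $-\partial_x^2+U(x)$, where $U$ converges exponentially to positive definite limits. The Morse index theorem for such operators states that $\nu_-=\sum_x\dim(E^u(x)\cap V)$ [19]. Each of these crossings counts positively in our convention.

Write $U(+\infty)=A^2$ with $A>0$. Then $E_b^u$ and $E^s_b$ are the graphs of $A$ and $-A$. By Levinson's theorem [20], the linearized system has a fundamental matrix equal to $1+o(1)$ times that of the limiting system. Hence $E^u(x)$ converges to a Lagrangian $\ell=K\oplus K'$ with $K\subset E_b^s$, $K'\subset E_b^u$ and $\dim K=\nu_0$.

The position components of $K$ and $K'$ are $A$-orthogonal, since $\ell$ is Lagrangian. So $\ell$ is the graph of a symmetric matrix $S$, and $A-S$ is nonnegative of rank $\nu_0$. In particular the path $E^u(x)$ has both ends transversal to $V$, and its index relative to $V$ is $\nu_-$.

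The space $\hat\ell$ is complex, being a limit of the spaces (A.3). Join it to $\hat E^u_b$ by a path of complex Lagrangians. This path has index zero relative to $\hat E_b^u$, because multiplication by $i$ preserves both and reverses ${\rm Re}\,\Omega$.

Close the path into a loop by the straight path of graphs from $A$ to $S$. The straight path has index $\nu_0/2$ relative to $E^u_b$ and index zero relative to $V$. Evaluating the loop against both Lagrangians shows that the complex path has index $\nu_0/2$ relative to $\hat V$. This proves (A.5).

For a BPS or anti-BPS wall, $Q$ is the square of the linearized first-order equation. So $\nu_-=0$, and transversality of the Schubert cells gives $\frac12\nu_0=\sum_k|d_k|=\sum_kn_k$. Along every edge, therefore, $I$ is the increment of the linear function $\sum_{i\le N}(N+1-i)\gamma_i$. Any two vertices are joined by a chain of edges. Hence $I(1,\lambda^{-\gamma})=\sum_kn_k$, and (A.5) gives (5.2). $\square$

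## Appendix B Unstable walls

We prove that a wall is unstable if $\xi$ is not separated.

### B.1 Reduction to two roots

Let $C$ be the pointed convex cone spanned by the roots of $\xi$. For a face $F$ of $C$, let $\xi_F$ be the part of $\xi$ with roots in $F$. Choose a real $h\in\mathfrak t$ that vanishes on $F$ and is negative on the rest of $C$. Then $e^{th}\xi e^{-th}\to\xi_F$ as $t\to\infty$, and the corresponding walls converge smoothly on compact intervals.

If $\xi_F$ is unstable, it has a compactly supported negative direction, which persists for large $t$. By the invariance in Theorem 3, $\xi$ is then unstable. It suffices to find one unstable face.

Take a maximal interval of $S(\xi)$ that supports both types of roots. The type of a root depends only on its first index. Among the roots in this interval, let $k$ be the least first index whose type differs from that at the left end. Then $k-1\in S(\xi)$. Every root of $\xi$ containing $\alpha_{k-1}$ has the type opposite to the roots with first index $k$.

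The roots with first index at least $k$ span a face of $C$. The coefficient of $\alpha_k$ is not identically zero on this face. So it has an extremal root $\beta'$ with first index $k$.

The coefficient of $\alpha_{k-1}$ vanishes on $\beta'$ but not on all of $C$. The cone $C$ lies in the linear span of the two-dimensional faces through $\beta'$. Hence one of these faces, $F$, has a second extremal root $\beta$ containing $\alpha_{k-1}$. The roots $\beta$ and $\beta'$ have opposite types. We show that $\xi_F$ is unstable.

We may use complex odd $v\in\mathfrak g$, since $Q(v_1+iv_2)=Q(v_1)+Q(v_2)$ for anti-Hermitian $v_1,v_2$. By (3.7) and integration by parts,
$$-2\,{\rm Re}\int dx\,{\rm Tr}\big((\nabla v)^\dagger[M_e,v]\big)=2\int dx\,\big(\|[Z,v]\|^2-\|[Z^\dagger,v]\|^2\big).$$
Substituting $\kappa=Z-Z^\dagger$ and $M_o=Z+Z^\dagger$ in (2.4) then gives
$$Q(v)=\int dx\,\big(\|\nabla v-[M_e,v]\|^2-4\|[Z,v]\|^2\big). \tag{B.1}$$

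### B.2 Roots with a common index

If $\beta$ and $\beta'$ share an index, then $\beta\cdot\beta'<0$ by (3.1). They are simple roots of the $A_2$ or $C_2$ system in their plane. So the component of $\xi_F^2$ of weight $\beta+\beta'$ is a nonzero multiple of $E_\beta E_{\beta'}+E_{\beta'}E_\beta$. The two products act on complementary eigenspaces of $s_-$, and their difference is nonzero. Hence $\xi_F^2\ne0$.

By (3.3), $L=b(M+\lambda^{-1}\xi_F)b^{-1}$, so $Z$ is conjugate to $\xi_F$. We take $v=sZ=\frac12[s,Z]$, the analogue of the variation used in [11]. The first term of (B.1) vanishes by (3.7), and
$$Q(v)=-16\int dx\,\|Z^2\|^2<0 .$$

### B.3 Roots without a common index

In this case $F$ contains no other root of the form (3.1). A further root could occur only if $\beta$ and $\beta'$ are both long, and its generator then commutes with $s_-$. So the wall is a direct sum of doublets. By Theorem 3 we may move them to $x=0$ and remove their phases.

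Take a doublet $(f_1,f_2)$ of $\beta$ with masses $\mu_a>\mu_b$, and a doublet $(f_3,f_4)$ of $\beta'$ with masses $\mu_c>\mu_d$, both as in (4.1). Choose them so that $a$ and $c=k$ are the first indices. The root $\beta$ contains $\alpha_{k-1}$ and does not have the index $k$. Therefore
$$\mu_a>\mu_c>\mu_b,\qquad \mu_b\ne\mu_d .$$
Put
$$p=\mu_a-\mu_b,\qquad q=\mu_c-\mu_d,\qquad 2\rho=\mu_a+\mu_b-\mu_c-\mu_d,$$
$$R=\frac{\cosh qx}{\cosh px},\qquad y=\frac{e^{2\rho x}}{\cosh px\cosh qx}.$$
Since the two doublets have opposite types, the matrix
$$v=e^{\rho x}\big(R^{1/2}\varphi\,f_1f_3^\dagger+R^{-1/2}\psi\,f_2f_4^\dagger\big)$$
is odd for any real functions $\varphi$ and $\psi$. The matrix $v-J^{-1}v^TJ$ lies in $\mathfrak g$. Its two terms occupy different blocks and contribute equally to $Q$, so it suffices to show that $Q(v)<0$. From (4.1) and (B.1),
$$Q(v)=\int dx\,\big[e^{2\rho x}(R\,\varphi'^2+R^{-1}\psi'^2)-y\chi^2\big],\qquad \chi=p\psi-q\varphi .$$

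**Case $\mu_b<\mu_d$.** Take $\varphi=1$ and $\psi=0$. Then $v$ behaves as $e^{(\mu_a-\mu_c)x}$ at $-\infty$ and as $e^{(\mu_b-\mu_d)x}$ at $+\infty$. It is normalizable, and $Q(v)=-q^2\int y\,dx<0$.

**Case $\mu_b>\mu_d$.** Take $\varphi=\tanh qx-1$ and $\psi=1-\tanh px$. At $-\infty$ the two components of $v$ have the positive exponents $\mu_a-\mu_c$ and $\mu_b-\mu_d$. At $+\infty$ they have the negative exponents $\mu_b-\mu_d-2q$ and $\mu_a-\mu_c-2p$. So $v$ is normalizable.

Here $\chi=p+q-p\tanh px-q\tanh qx$ is positive, and
$$e^{2\rho x}(R\,\varphi'^2+R^{-1}\psi'^2)=-y\chi',\qquad y'=\big(\chi-2(\mu_c-\mu_b)\big)y .$$
The function $y$ decays at both ends. Integration by parts gives
$$Q(v)=\int dx\,(y'\chi-y\chi^2)=-2(\mu_c-\mu_b)\int dx\,y\chi<0 .$$

Thus $\xi_F$ is unstable in every case, and Theorem 2 is proved. $\square$

## References

[1] E. R. C. Abraham and P. K. Townsend, Phys. Lett. B 291 (1992) 85.

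[2] Y. Isozumi, M. Nitta, K. Ohashi and N. Sakai, hep-th/0405194.

[3] M. Eto, Y. Isozumi, M. Nitta, K. Ohashi, K. Ohta, N. Sakai and Y. Tachikawa, hep-th/0503033.

[4] M. Arai and S. Shin, arXiv:1103.1490; B.-H. Lee, C. Park and S. Shin, arXiv:1708.05243.

[5] M. Arai, A. Golubtsova, C. Park and S. Shin, arXiv:1803.09275.

[6] T. Kim and S. Shin, arXiv:1909.07017 and arXiv:2002.01923.

[7] M. Eto, Y. Isozumi, M. Nitta, K. Ohashi, K. Ohta and N. Sakai, hep-th/0412024.

[8] R. Dabrowski and G. V. Dunne, arXiv:1306.0921.

[9] T. Misumi, M. Nitta and N. Sakai, arXiv:1604.00839.

[10] A. Alonso Izquierdo, M. Á. González León and M. de la Torre Mayado, SIGMA 6 (2010) 017.

[11] F. E. Burstall and J. H. Rawnsley, Commun. Math. Phys. 110 (1987) 311; see also Y.-T. Siu and S.-T. Yau, Invent. Math. 59 (1980) 189.

[12] K. Uhlenbeck, J. Diff. Geom. 30 (1989) 1; J. Dorfmeister, F. Pedit and H. Wu, Comm. Anal. Geom. 6 (1998) 633; F. E. Burstall and M. A. Guest, dg-ga/9606002.

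[13] R. Bielawski, N. M. Romão and M. Röser, arXiv:1711.02649.

[14] *Index, nullity and period forms for harmonic maps of finite uniton number into compact symmetric spaces*, arXiv:2612.43556.

[15] V. Deodhar, Invent. Math. 79 (1985) 499; R. W. Richardson, Indag. Math. 3 (1992) 69.

[16] A. Pressley and G. Segal, *Loop Groups*, Oxford (1986), Chapter 8.

[17] M. F. Atiyah, Bull. London Math. Soc. 14 (1982) 1; W. Fulton, *Introduction to Toric Varieties*, Princeton (1993), Section 4.2.

[18] J. Robbin and D. Salamon, Topology 32 (1993) 827.

[19] P. Howard, Y. Latushkin and A. Sukhtayev, arXiv:1608.05692; R. Yang and Q. Xing, arXiv:2504.05091.

[20] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations*, McGraw-Hill (1955), Chapter 3.
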